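\documentclass{amsart}
\usepackage{amssymb,hyperref,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Excited states with prescribed density]{Excited states with prescribed density on the three-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $N\ge2$ fermions on a flat three-torus, with or without Coulomb repulsion. We show that, for every $k$, each strictly positive density in $H^2$ is exactly the density of an ensemble of $k^{th}$ eigenfunctions of some external potential in $L^2$. The same holds for mixtures of finitely many levels with prescribed weights, and the $H^2$ condition is necessary. The potential is found by maximizing a non-concave eigenvalue functional. We also give an example in which uncountably many potentials have the same density at the same excited level.
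\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Let $M=\R^3/(2\pi\mathbb Z)^3$, and fix integers $N\ge2$ and $q\ge1$. Given a real potential $v\in L^2(M)$, let
\begin{equation}
H_v:=\sum_{i=1}^N\big(-\Delta_{x_i}+v(x_i)\big)+\sum_{i<j}w(x_i-x_j)
\end{equation}
act on the fermionic space $\bigwedge^N L^2(M;\mathbb C^q)$. The interaction $w$ is a fixed even measurable function with
\begin{equation}\label{wbound}
0\le w(x)\le A\big(1+|x|^{-1}\big)
\end{equation}
for some constant $A$, where $|x|$ is the distance to the origin. This includes $w=0$ and, after adding a constant, the periodic Coulomb repulsion. The operator $H_v$ is self-adjoint on $H^2$ and has compact resolvent. We list its eigenvalues with multiplicity,
\[
\lambda_1(v)\le\lambda_2(v)\le\cdots,
\]
and write $E_k(v)$ for the eigenspace of $\lambda_k(v)$. The \emph{density} of a normalized wave function $\psi$ is
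\[
\rho_\psi(x):=\int_{M^{N-1}}|\psi(x,x_2,\dots,x_N)|^2\,dx_2\cdots dx_N .
\]
It has integral one, so the physical particle density is $N\rho_\psi$.

We say that $v$ \emph{represents} $\rho$ \emph{at level} $k$ if $\rho$ is a convex combination of densities of normalized elements of $E_k(v)$. The ensemble $v$-representability problem of density functional theory asks which densities can be represented. Convex combinations are allowed because pure states do not suffice, even for ground states \cite{Levy,Lieb}.

For $k=1$ the problem goes back to Hohenberg and Kohn \cite{HK}. It was solved on lattices by Chayes, Chayes and Ruskai \cite{CCR}, and in one dimension by Sutter et al.\ \cite{Sutter} and Carvalho Corso \cite{Corso}. Higher dimensions are described as largely open in \cite[Remark 2.25]{LLO}. On $\R^3$, a Coulomb ground-state density with no non-interacting ensemble representation in $L^{3/2}+L^\infty$ is constructed in \cite{OpenAI}.

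Our subject is the problem for \emph{excited} levels. Representability is an assumption of the Kohn--Sham theories for individual excited states \cite{Gorling,LN} and for weighted ensembles of them \cite{GOK}; see \cite{WLPS} for results in finite-dimensional models. In the continuum, the closest work is that of Garrigue \cite{Garrigue}. He studied the functional
\begin{equation}\label{Fk}
F_k(v):=\lambda_k(v)-N\int_M v\rho ,
\end{equation}
whose maximizers, if they exist, represent $\rho$ at level $k$. He observed that the maximization is ill-posed in Lebesgue spaces. By relaxing the constraint on the density, he obtained ensembles at level $k$ with densities arbitrarily close to $\rho$. We show that the supremum is in fact attained, so that $\rho$ itself is represented.

\begin{theorem}\label{MainTheorem}
Let $\rho\in H^2(M)$ be strictly positive, with $\int_M\rho=1$. For every $k$, the functional $F_k$ has a maximizer in $L^2(M)$.

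If $\bar v$ is any maximizer, there are normalized $\psi_1,\dots,\psi_m\in E_k(\bar v)$ and numbers $p_\alpha\ge0$ with $\sum p_\alpha=1$ such that
\begin{equation}\label{rep}
\rho=\sum_{\alpha=1}^m p_\alpha\,\rho_{\psi_\alpha}.
\end{equation}
Moreover, $\bar v-\Delta\sqrt\rho/\sqrt\rho\in L^\infty(M)$. If $w=0$ and $\rho$ is smooth, then $\bar v$ is smooth.
\end{theorem}

The proof applies to mixtures of levels as well. A \emph{weight} is a vector $a=(a_1,\dots,a_K)$ with $a_k\ge0$ and $\sum a_k=1$. Let $\mathcal D_a(v)$ be the convex hull of the functions $\sum_k a_k\rho_{\psi_k}$, where $\psi_1,\dots,\psi_K$ are orthonormal and $\psi_k\in E_k(v)$. Set
\begin{equation}\label{Fa}
F_a(v):=\sum_{k=1}^K a_k\lambda_k(v)-N\int_M v\rho,\qquad \Lambda_a:=\sup_{v\in L^2(M)}F_a(v).
\end{equation}
If $a$ is the $k^{th}$ coordinate vector, then $F_a=F_k$, and we write $\Lambda_k$ for the supremum. Non-increasing weights give the ensembles of Gross, Oliveira and Kohn \cite{GOK}.

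\begin{theorem}\label{Weights}
Let $\rho$ be as in Theorem \ref{MainTheorem}, and let $a$ be any weight. Then $\Lambda_a$ is attained. Every maximizer $\bar v$ satisfies $\rho\in\mathcal D_a(\bar v)$, and has the regularity stated in Theorem \ref{MainTheorem}.
\end{theorem}

It follows that, among positive densities, representability depends neither on the level nor on the interaction.

\begin{corollary}\label{KS}
Let $\rho$ be continuous and strictly positive, with $\int_M\rho=1$. For each $k$ and each $w$ as in \eqref{wbound}, $\rho$ is represented at level $k$ by a potential in $L^2(M)$ if and only if $\rho\in H^2(M)$.

In particular, suppose that an eigenfunction of an interacting Hamiltonian $H_v$ has strictly positive density. Then this density is represented at any prescribed level of a non-interacting system, by a potential $v_s$ with $v_s-v\in L^\infty(M)$.
\end{corollary}

Gaudoin and Burke \cite{GB} found that the Hohenberg--Kohn uniqueness theorem can fail for excited states of non-interacting particles. Theorem \ref{MainTheorem} produces examples with Coulomb repulsion in three dimensions.

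\begin{theorem}\label{IntroExample}
Let $N=2$ and $q=1$, and let $w$ be a sufficiently small non-negative multiple of the periodic Coulomb repulsion. Then uncountably many potentials, no two of which differ by a constant, represent the uniform density at level $33$. Each of them has $\lambda_{33}>\lambda_1$.
\end{theorem}

\medskip
\noindent{\bf Remarks.}
\begin{enumerate}
\item The lowest level enters as the first step of an induction. What we claim as new concerns the excited levels. For these, $F_k$ is not concave in general, so convex duality is unavailable. Also, a bound on $F_k$ does not bound $-\Delta+v$ from below, because the lower eigenvalues can fall into narrow wells of $v$.
\item The argument that excludes these wells depends on the dimension. Filling a well of radius $\delta$ costs $O(\delta)$ in dimension three. In dimension two the cost would not tend to zero, in keeping with the bubbling of higher eigenvalues on surfaces \cite{Petrides}.
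\item We do not treat densities with zeros, or particles in $\R^3$.
\end{enumerate}
\medskip

The method comes from the work of Gursky and P\'erez-Ayala \cite{GP} on the second eigenvalue of the conformal Laplacian. They regularize the eigenvalue functional so that its Euler equation is a \emph{pointwise algebraic} relation between the unknown weight and a sum of squares of eigenfunctions. They differentiate that relation to get estimates that are independent of the regularization, and in the limit the normalized eigenfunctions form a harmonic map into a sphere. We follow the same plan with a quadratic penalty, of the kind introduced in density functional theory in \cite{KETH}. Our harmonic map takes values in the unit sphere of the Hilbert space of the other $N-1$ particles.

In \cite{GP} the eigenvalue is negative, and this sign bounds the eigenfunctions. Here that role is played by a uniform lower bound for $-\Delta+v$, which has to be proved. The use of such spectral stability to control harmonic maps into spheres is due to Karpukhin and Stern \cite{KS}. Vinokurov \cite{Vinokurov} extended their work to higher eigenvalues of one-particle problems. Counting unstable balls is an idea found in \cite{GNY,Kokarev,Vinokurov}, and a strict gap between consecutive suprema gives compactness on surfaces in \cite{Petrides}. The many-body form of this gap argument is Proposition \ref{Gap}.

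Section \ref{SetUp} contains the trial spaces and the one-particle form of the eigenvalue equation. Section \ref{Variation} gives the first variation, and Section \ref{Regularized} the Euler equation of the regularized problem. Wells are excluded in Section \ref{Unstable}, and the uniform $L^2$ estimate is proved in Section \ref{Estimates}. Section \ref{Limit} completes the proofs of Theorems \ref{MainTheorem} and \ref{Weights} and Corollary \ref{KS}. Theorem \ref{IntroExample} is proved in Section \ref{Example}.

\section{Preliminaries}\label{SetUp}

From now on $\rho$ is as in Theorem \ref{MainTheorem}, and $a$ is a weight of length $K$. Since $H^2(M)$ is an algebra of continuous functions, stable under smooth compositions, we have
\[
\varphi:=\sqrt\rho\in H^2(M),\qquad 1/\varphi\in H^2(M),\qquad V:=\Delta\varphi/\varphi\in L^2(M).
\]
For a potential $v$ we always write $\beta:=v-V$. Unless stated otherwise, constants $C$ depend only on $N,q,w,\rho$ and $a$.

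Let $\cE_v$ be the quadratic form of $H_v$ on $H^1$. Then
\begin{equation}\label{minmax}
\lambda_k(v)=\inf_{\dim\Sigma=k}\ \max_{\psi\in\Sigma,\ \|\psi\|=1}\cE_v(\psi),\qquad
\cE_v(\psi)=\cE_0(\psi)+N\int_M v\rho_\psi ,
\end{equation}
where $\Sigma$ runs over spaces of antisymmetric $H^1$ functions. By \eqref{wbound} and Hardy's inequality,
\begin{equation}\label{Hardy}
\|w(\cdot-y)f\|_{L^2(M)}\le C\|f\|_{H^1(M)}\qquad\text{for all }y\in M.
\end{equation}
In all Slater determinants below, every orbital carries the same unit spin vector.

\begin{lemma}\label{usc}
Each $\lambda_k$ is sequentially upper semicontinuous for the weak topology of $L^2(M)$.
\end{lemma}

\begin{proof}
For a fixed $\Sigma$, the densities of its unit vectors form a bounded set in a finite-dimensional subspace of $L^3(M)\subset L^2(M)$. So the maximum in \eqref{minmax} is continuous along weakly convergent sequences. An infimum of such functions is upper semicontinuous.
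\end{proof}

The next lemma uses the orbitals of Harriman and Lieb \cite{Harriman,Lieb}; compare \cite{Garrigue}.

\begin{lemma}\label{Trial}
Let $\sigma\in H^2(M)$ be strictly positive, with $\int_M\sigma=1$. There is a constant $C_\sigma$ such that, for all $v\in L^2(M)$,
\[
\lambda_K(v)\le C_\sigma+N\int_M v\sigma .
\]
In particular, $\Lambda_a<\infty$.
\end{lemma}

\begin{proof}
Let $\theta(x):=2\pi\int_0^{x^1}\!\iint\sigma(s,y,z)\,dy\,dz\,ds$. The functions $\sqrt\sigma\,e^{ij\theta}$, $j\in\mathbb Z$, are well defined on $M$, orthonormal, and in $H^1$. Form $K$ Slater determinants from $K$ disjoint sets of $N$ of them. These determinants are orthonormal, and each has density $\sigma$.

Since $N\ge2$, any two of them differ in at least two orbitals. Hence the off-diagonal matrix elements of $\sum_i v(x_i)$ vanish, and $\cE_v(\psi)=\cE_0(\psi)+N\int v\sigma$ for every unit vector $\psi$ in their span. Now apply \eqref{minmax}. The last assertion is the case $\sigma=\rho$.
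\end{proof}

We now single out one particle. Let $\psi_1,\dots,\psi_m$ be normalized eigenfunctions of $H_v$ with eigenvalues $e_1,\dots,e_m$, and let $p_\alpha\ge0$ with $\sum p_\alpha=1$. Define
\[
\Phi(x):=\big(\sqrt{p_\alpha}\,\psi_\alpha(x,\cdot)\big)_{\alpha=1}^m\ \in\ \cK:=L^2\big(M^{N-1};(\mathbb C^q)^{\otimes N}\big)^m .
\]
We regard $\cK$ as a real Hilbert space, with norm $|\cdot|$ and inner product $\langle\cdot,\cdot\rangle$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for those of $L^2(M;\cK)$. The Sobolev and Hardy inequalities hold for $\cK$-valued functions, with constants independent of $\cK$.

Let $H'$ be the Hamiltonian of the particles $2,\dots,N$, acting on $\cK$ with no symmetry imposed. For a constant $c$, to be chosen later, put
\[
S:=H'-\operatorname{diag}(e_1,\dots,e_m)+c,\qquad W(x):=\sum_{j=2}^N w(x-x_j)\ge0 .
\]
The self-adjoint operator $S$ does not depend on $x$.

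\begin{lemma}\label{OneParticle}
We have $\Phi\in H^2(M;\cK)$, $|\Phi|^2=\sum p_\alpha\rho_{\psi_\alpha}\in H^2(M)$, and
\begin{equation}\label{PhiEq}
(-\Delta+v+W+S)\Phi=c\,\Phi .
\end{equation}
The map $u:=\Phi/\varphi$ satisfies
\begin{align}
\dv(\rho\nabla u)&=\rho\,(S+W+\beta-c)u,\label{uEq}\\
\tfrac12\dv(\rho\nabla|u|^2)&=\rho\,\big(|\nabla u|^2+\langle u,(S+W)u\rangle+(\beta-c)|u|^2\big).\label{tEq}
\end{align}
\end{lemma}

\begin{proof}
Each $\psi_\alpha$ lies in $H^2(M^N)$. Hence $\Phi\in H^2(M;\cK)$, and $\Phi(x)$ is in the domain of $S$ for almost every $x$. Since $\Phi\in L^\infty$ and $\nabla\Phi\in L^4$, we get $|\Phi|^2\in H^2$. Equation \eqref{PhiEq} restates $H_v\psi_\alpha=e_\alpha\psi_\alpha$. Next, $\dv(\rho\nabla u)=\varphi\Delta\Phi-\Phi\Delta\varphi$, which gives \eqref{uEq}. Pairing \eqref{uEq} with $u$ gives \eqref{tEq}.
\end{proof}

When $|u|=1$, equation \eqref{uEq} is the equation of a weighted harmonic map with potential into the unit sphere of $\cK$. Identity \eqref{tEq} is a version of the classical equation for the square root of the density \cite{HO,LPS}.

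\section{First Variation Formulas}\label{Variation}

Fix $v\in L^2(M)$ and a real $h\in L^\infty(M)$. In each eigenspace of $H_v$, choose an orthonormal basis that diagonalizes the form $\psi\mapsto\langle\psi,\sum_ih(x_i)\psi\rangle$, with the diagonal entries in increasing order. Listing these bases by increasing energy gives an orthonormal sequence $\psi_k\in E_k(v)$.

\begin{proposition}\label{OSD}
As $t\to0^+$,
\begin{equation}\label{firstvar}
\lambda_k(v+th)=\lambda_k(v)+tN\int_M h\rho_{\psi_k}+o(t).
\end{equation}
Consequently, there is a $\sigma\in\mathcal D_a(v)$, depending on $h$, such that
\[
\frac{d}{dt}F_a(v+th)\Big|_{t=0^+}=N\int_M h(\sigma-\rho).
\]
\end{proposition}

\begin{proof}
The perturbation is bounded and linear in $t$. By Rellich's theorem \cite[Chapter VII]{Kato}, an eigenvalue of multiplicity $j$ splits into $j$ analytic branches. Their slopes at $t=0$ are the eigenvalues of the perturbation compressed to the eigenspace. For small $t>0$ the branches are ordered by slope, which gives \eqref{firstvar}. Take $\sigma=\sum a_k\rho_{\psi_k}$.
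\end{proof}

\section{Regularized Functional}\label{Regularized}

For $0\le\epsilon\le1$, define
\[
F_{a,\epsilon}(v):=F_a(v)-\frac{N\epsilon}{2}\int_M\beta^2\rho .
\]
The Euler equation is obtained by a separation argument, as in \cite{GP}.

\begin{proposition}\label{EulerProp}
If $0\le\epsilon\le1$ and $v$ maximizes $F_{a,\epsilon}$ over $L^2(M)$, then
\begin{equation}\label{Euler}
\rho\,(1+\epsilon\beta)\in\mathcal D_a(v).
\end{equation}
\end{proposition}

\begin{proof}
The set $\mathcal D_a(v)$ is the convex hull of a compact subset of a finite-dimensional subspace of $L^1(M)$, so it is compact. If \eqref{Euler} fails, the Hahn--Banach theorem gives $h\in L^\infty(M)$ with
\[
\int_M h\big(\sigma-\rho-\epsilon\beta\rho\big)>0\qquad\text{for every }\sigma\in\mathcal D_a(v).
\]
By Proposition \ref{OSD}, the right derivative of $F_{a,\epsilon}(v+th)$ at $t=0$ is then positive. This contradicts maximality.
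\end{proof}

The maximizers will lie in the set
\[
\cV_a:=\Big\{v\in L^2(M):\ \int_M\beta\rho=0,\ \ F_a(v)\ge F_a(V)\Big\}.
\]

\begin{proposition}\label{RegEx}
For $0<\epsilon\le1$, the functional $F_{a,\epsilon}$ has a maximizer $v_\epsilon\in L^2(M)$. Moreover, $v_\epsilon\in\cV_a$, and $F_a(v_\epsilon)\to\Lambda_a$ as $\epsilon\to0$.
\end{proposition}

\begin{proof}
Since $\Lambda_a<\infty$, a maximizing sequence is bounded in $L^2$. By Lemma \ref{usc} and the convexity of the penalty, any weak limit point is a maximizer. Integrating \eqref{Euler} gives $\int(v_\epsilon-V)\rho=0$. Finally,
\[
F_a(v_\epsilon)\ge F_{a,\epsilon}(v_\epsilon)\ge F_{a,\epsilon}(v)\qquad\text{for every }v\in L^2(M).
\]
Taking $v=V$ shows that $v_\epsilon\in\cV_a$. Letting $\epsilon\to0$ with $v$ fixed gives the last assertion.
\end{proof}

\section{Unstable Balls}\label{Unstable}

Let $\ell=\ell(a)$ be the smallest index with $a_\ell>0$. In this section we show that a potential in $\cV_a$ has fewer than $\ell$ disjoint wells. We then show that a narrow well can be removed at small cost, with the effect of shifting the levels by one.

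Fix real functions $\chi_1,\dots,\chi_{N-1+\ell}\in C^\infty(M)$, of unit $L^2$ norm and with disjoint supports. Fix $r_0\in(0,1)$ so small that no ball of radius $r_0$ meets two of the supports.

\begin{lemma}\label{Apriori}
Every $v\in\cV_a$ satisfies
\[
-C\le\lambda_\ell(v)\le\lambda_K(v)\le C,\qquad \int_M v\chi_j^2\le C\quad\text{for all }j.
\]
\end{lemma}

\begin{proof}
On $\cV_a$, the integral $\int v\rho$ has the fixed value $\int V\rho$. So Lemma \ref{Trial} with $\sigma=\rho$ gives $\lambda_K(v)\le C$. Since $\sum a_k\lambda_k(v)\ge-C$ and $a_\ell>0$, it follows that $\lambda_\ell(v)\ge-C$.

Choose $s\in(0,1)$ with $s\chi_j^2\le\rho/2$, and apply Lemma \ref{Trial} to $\sigma=(\rho-s\chi_j^2)/(1-s)$. This gives $-C\le\lambda_K(v)\le C-\frac{Ns}{1-s}\int v\chi_j^2$.
\end{proof}

Suppose that $f\in C^\infty(M)$ is real, has unit norm, and has support disjoint from those of $N-1$ of the $\chi_j$. Let $D$ be the Slater determinant of $f$ and these $\chi_j$. There are no exchange terms in its energy, and each direct term is at most $\|w\|_{L^1}\max_j\|\chi_j\|_{L^\infty}^2$. By Lemma \ref{Apriori}, there is therefore a constant $\kappa_0>0$ such that
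\begin{equation}\label{Denergy}
\cE_v(D)\le\lambda_\ell(v)+\kappa_0+\int_M\big(|\nabla f|^2+vf^2\big)\qquad\text{for all }v\in\cV_a .
\end{equation}

\begin{definition}
An open ball $B$ of radius at most $r_0$ is \emph{unstable} for $v$ if there is a real $f\in C_c^\infty(B)$ with $\int(|\nabla f|^2+vf^2)<-\kappa_0\int f^2$. Otherwise it is \emph{stable}.
\end{definition}

\begin{lemma}\label{Few}
Let $v\in\cV_a$.
\begin{enumerate}[(i)]
\item If $B$ is unstable, there is a normalized state $D$ with $\cE_v(D)<\lambda_\ell(v)$ whose support lies in the open set where at least one particle is in $B$.
\item Any family of pairwise disjoint unstable balls has at most $\ell-1$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{Denergy}. For (ii), suppose that there are $\ell$ such balls. Each meets the support of at most one $\chi_j$, so there are $N-1$ functions $\chi_j$ whose supports avoid all of the balls. Use these same functions to build a determinant for each ball. The $\ell$ determinants have disjoint supports in $M^N$, and each has energy less than $\lambda_\ell(v)$. This contradicts \eqref{minmax}.
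\end{proof}

The next lemma fills all the narrow wells at once. No sign condition on $v$ is needed.

\begin{lemma}\label{Fill}
Let $v\in\cV_a$ and $0<\delta\le r_0$. There is a bounded function $P\ge0$ such that
\[
\int_M P\le C\delta,\qquad -\Delta+v+P\ge-C\delta^{-2}\quad\text{on }L^2(M).
\]
If every ball of radius $\delta$ is stable, we may take $P=0$.
\end{lemma}

\begin{proof}
Let $r(x)$ be the supremum of those $s\le\delta$ for which $B_s(x)$ is stable. For $f\in C_c^\infty(B_s(x))$, the H\"older and Sobolev inequalities give $\int|v|f^2\le Cs^{1/2}\|v\|_{L^2}\int|\nabla f|^2$. Hence $\inf r>0$. A ball contained in a stable ball is stable, so $r$ is $1$-Lipschitz.

Choose a maximal disjoint family of balls $B(y_i,r_i/10)$, where $r_i=r(y_i)$. By maximality and the Lipschitz bound, the balls $B(y_i,r_i/4)$ cover $M$. On $B(y_i,r_i/2)$ we have $r_i/2\le r\le 3r_i/2$. By comparing volumes, the balls $B(y_i,r_i/2)$ therefore have uniformly bounded overlap. So there are $\eta_i\in C_c^\infty(B(y_i,r_i/2))$ with
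\[
\sum_i\eta_i^2=1,\qquad \sum_i|\nabla\eta_i|^2\le C_0r^{-2},
\]
where $C_0$ is an absolute constant. Each $B(y_i,r_i/2)$ is stable. Thus, for $f\in C^\infty(M)$,
\begin{align*}
\int_M\big(|\nabla f|^2+vf^2\big)&=\sum_i\int_M\big(|\nabla(\eta_if)|^2+v\eta_i^2f^2-|\nabla\eta_i|^2f^2\big)\\
&\ge-\int_M(\kappa_0+C_0r^{-2})f^2 .
\end{align*}
Let $P:=C_0r^{-2}$ on $\{r<\delta\}$, and $P:=0$ elsewhere. The operator inequality follows, and $P=0$ if all balls of radius $\delta$ are stable.

If $r(x)<s\le\delta$, then $B_s(x)$ is unstable. By Lemma \ref{Few}(ii), the set $\{r<s\}$ is covered by at most $\ell-1$ balls of radius $2s$, so its volume is at most $Cs^3$. Summing over dyadic scales,
\[
\int_M P\le C\sum_{j\ge0}(2^{-j}\delta)^{-2}(2^{-j}\delta)^3\le C\delta .\qedhere
\]
\end{proof}

When $\ell\ge2$, define the shifted weight $a':=(a_2,\dots,a_K)$. Then $\ell(a')=\ell-1$. Since $\lambda_{k-1}\le\lambda_k$,
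\begin{equation}\label{shift}
F_{a'}\le F_a,\qquad \Lambda_{a'}\le\Lambda_a .
\end{equation}

\begin{proposition}\label{Gap}
Let $\ell\ge2$ and $v\in\cV_a$. If $v$ has an unstable ball of radius $\delta\le r_0$, then
\[
F_a(v)\le\Lambda_{a'}+C\delta .
\]
\end{proposition}

\begin{proof}
Let $B=B_\delta(y)$ be unstable, and let $P$ be given by Lemma \ref{Fill}. For a large constant $L$, put
\[
\tilde v:=v+P+L\delta^{-2}\mathbf 1_{B_{2\delta}(y)} .
\]
We claim that $L$ can be chosen, independently of $v$ and $\delta$, so that
\begin{equation}\label{drop}
\lambda_{k-1}(\tilde v)\ge\lambda_k(v)\qquad\text{for }\ell\le k\le K .
\end{equation}
Since $\int(\tilde v-v)\rho\le C\delta$, this gives $F_{a'}(\tilde v)\ge F_a(v)-C\delta$, which proves the proposition.

Choose $\theta_0:M\to[0,\pi/2]$, equal to $\pi/2$ on $B$ and to $0$ outside $B_{2\delta}(y)$, with $|\nabla\theta_0|\le2/\delta$. Let $\theta:=\max_i\theta_0(x_i)$. This is a symmetric Lipschitz function on $M^N$ with $|\nabla\theta|\le2/\delta$. It vanishes outside the set $\Omega$ where some particle lies in $B_{2\delta}(y)$.

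For an antisymmetric $\psi\in H^1$, let $\psi^0:=(\cos\theta)\psi$ and $\psi^1:=(\sin\theta)\psi$. Then
\[
\cE_{\tilde v}(\psi)\ge\cE_{v+P}(\psi^0)+\cE_{v+P}(\psi^1)+(L-4)\delta^{-2}\int_\Omega|\psi|^2 .
\]
Since $P\ge0$, the first term is at least $\cE_v(\psi^0)$. Since $w\ge0$, Lemma \ref{Fill} shows that the second is at least $-CN\delta^{-2}\|\psi^1\|^2$. Also $\|\psi^1\|^2\le\int_\Omega|\psi|^2$ and $\lambda_K(v)\le C$. Therefore, if $L$ is large enough, every $\lambda\le\lambda_K(v)$ satisfies
\begin{equation}\label{compare}
\cE_{\tilde v}(\psi)-\lambda\|\psi\|^2\ \ge\ \cE_v(\psi^0)-\lambda\|\psi^0\|^2 .
\end{equation}

Take $\lambda=\lambda_k(v)$, and suppose that \eqref{drop} fails. Then the left side of \eqref{compare} is negative definite on a space of dimension $k-1$. By \eqref{compare}, the map $\psi\mapsto\psi^0$ is injective on this space, and $\cE_v-\lambda\|\cdot\|^2$ is negative definite on its image.

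Each $\psi^0$ vanishes wherever some particle is in $B$. So it is orthogonal, both in $L^2$ and for $\cE_v$, to the state $D$ of Lemma \ref{Few}(i). Since $\cE_v(D)<\lambda_\ell(v)\le\lambda$, adjoining $D$ gives a $k$-dimensional space on which $\cE_v-\lambda_k(v)\|\cdot\|^2$ is negative definite. This contradicts \eqref{minmax}.
\end{proof}

\begin{corollary}\label{Stable}
Assume that $\ell=1$, or that $\ell\ge2$ and $\Lambda_{a'}<\Lambda_a$. Then there is a $\kappa>0$ such that, for all sufficiently small $\epsilon>0$,
\begin{equation}\label{stab}
-\Delta+v_\epsilon\ge-\kappa\quad\text{on }L^2(M).
\end{equation}
\end{corollary}

\begin{proof}
If $\ell=1$, there are no unstable balls, by Lemma \ref{Few}(ii); take $\delta=r_0$. Otherwise, fix $\delta\le r_0$ with $\Lambda_{a'}+C\delta<\Lambda_a$, where $C$ is the constant in Proposition \ref{Gap}. Since $F_a(v_\epsilon)\to\Lambda_a$, every ball of radius $\delta$ is stable for $v_\epsilon$ once $\epsilon$ is small. In both cases, apply Lemma \ref{Fill} with $P=0$.
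\end{proof}

\section{Estimates}\label{Estimates}

In this section $v=v_\epsilon$ is a maximizer from Proposition \ref{RegEx} that satisfies \eqref{stab}. Constants may depend on $\kappa$, but not on $\epsilon$.

By Proposition \ref{EulerProp}, there is a map $\Phi$ as in Lemma \ref{OneParticle}, built from eigenfunctions with $e_\alpha\le\lambda_K(v)$, such that
\begin{equation}\label{alg}
\rho_\epsilon:=|\Phi|^2=\rho\,(1+\epsilon\beta).
\end{equation}
In particular, $\beta\in H^2(M)$ for each $\epsilon$. By \eqref{stab}, $H'\ge-(N-1)\kappa$. Together with Lemma \ref{Apriori}, this lets us fix $c>0$, independent of $\epsilon$, so that
\[
S\ge1+\kappa .
\]

\begin{lemma}\label{Upper}
We have $\beta\le c$, and
\[
\|\beta\|_{L^1}+\|\Phi\|_{L^\infty}+\|\Phi\|_{H^1}\le C .
\]
\end{lemma}

\begin{proof}
Since $|u|^2=1+\epsilon\beta$ and $S+W\ge0$, identity \eqref{tEq} gives
\[
\tfrac\epsilon2\dv(\rho\nabla\beta)\ge\rho\,(\beta-c)(1+\epsilon\beta).
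\]
Multiplying by $(\beta-c)_+$ and integrating, we find that $(\beta-c)_+=0$. Hence $|\Phi|^2\le(1+c)\rho$. The $L^1$ bound follows from $\beta\le c$ and $\int\beta\rho=0$. Finally, pairing \eqref{PhiEq} with $\Phi$ gives $\|\nabla\Phi\|^2\le\int(c-v)|\Phi|^2\le C$.
\end{proof}

Put $\Theta:=1+\|\beta\|_{L^2}$ and $U_0:=V+W$. By Lemma \ref{Upper} and \eqref{Hardy},
\begin{equation}\label{U0}
\|U_0\Phi\|\le C .
\end{equation}

\begin{lemma}\label{H2}
We have $\|\Phi\|_{H^2}\le C\Theta$, $\|\nabla\Phi\|_{L^3}\le C\Theta^{1/2}$ and $\|\nabla\Phi\|_{L^4}\le C\Theta^{3/4}$.
\end{lemma}

\begin{proof}
The operators $-\Delta$ and $S$ commute and are non-negative. Hence
\[
\|\Delta\Phi\|\le\|(-\Delta+S)\Phi\|=\|(c-\beta-U_0)\Phi\|\le C\Theta .
\]
Thus $\|\nabla\Phi\|_{L^6}\le C\Theta$. Interpolate with $\|\nabla\Phi\|_{L^2}\le C$.
\end{proof}

The main estimate comes from differentiating the equation and using \eqref{alg}. The Cauchy--Schwarz step is modelled on Bogoliubov's inequality (compare \cite{MW}). We apply it without imposing antisymmetry between the first particle and the others, so that no pair densities appear.

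\begin{proposition}\label{L2}
We have $\|\beta\|_{L^2}\le C$.
\end{proposition}

\begin{proof}
For maps $Y,Z\in H^1(M;\cK)$ with $S^{1/2}Y,S^{1/2}Z\in L^2(M;\cK)$, let
\[
\cQ(Y,Z):=(\nabla Y,\nabla Z)+\big((v+W)Y,Z\big)+(S^{1/2}Y,S^{1/2}Z).
\]
This symmetric form is non-negative, by \eqref{stab}, $W\ge0$ and $S\ge\kappa$.

Let $\partial$ be a coordinate derivative on $M$, and put $Y:=\partial\Phi$. Since the $\psi_\alpha$ are in $H^2(M^N)$, the map $Y$ is in the domain of $\cQ$. Write \eqref{PhiEq} as $(-\Delta+S-c)\Phi=-(\beta+U_0)\Phi$, and differentiate it in the weak sense. This gives, for all $Z$ in the domain of $\cQ$,
\begin{equation}\label{diff}
\cQ(Y,Z)=c\,(Y,Z)+\int_M\beta\,\partial\langle\Phi,Z\rangle+(U_0\Phi,\partial Z)+(U_0Y,Z).
\end{equation}
Define $G:=\beta+\frac\epsilon2\beta^2$. Since $0\le1+\epsilon\beta\le1+c$,
\begin{equation}\label{G}
\tfrac12|\beta|\le|G|\le C|\beta|,\qquad \partial G=(1+\epsilon\beta)\,\partial\beta .
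\end{equation}

First take $Z=Y$ in \eqref{diff}. We have $\langle\Phi,Y\rangle=\frac12\partial\rho_\epsilon$. By \eqref{alg}, $\partial\rho_\epsilon=(1+\epsilon\beta)\partial\rho+\epsilon\rho\,\partial\beta$. Therefore
\[
\int_M\beta\,\partial\langle\Phi,Y\rangle=-\frac12\int_M\partial G\,\partial\rho-\frac\epsilon2\int_M\rho\,(\partial\beta)^2\le\frac12\int_M G\,\partial^2\rho\le C\Theta .
\]
By \eqref{U0}, \eqref{Hardy} and Lemma \ref{H2}, we also have $|(U_0\Phi,\partial Y)|\le C\Theta$ and
\[
|(U_0Y,Y)|\le\|V\|_{L^2}\|Y\|_{L^4}^2+\|WY\|\,\|Y\|\le C\Theta^{3/2}.
\]
Hence
\begin{equation}\label{QYY}
\cQ(Y,Y)\le C\Theta^{3/2}.
\end{equation}

Next take $Z=f\Phi$, with $f\in H^2(M)$ real. Pairing \eqref{PhiEq} with $f^2\Phi$ gives
\begin{equation}\label{QZZ}
\cQ(Z,Z)=\int_M\big(|\nabla f|^2+cf^2\big)\rho_\epsilon\le C\|f\|_{H^1}^2 .
\end{equation}
By \eqref{alg} and \eqref{G}, $\int\beta\,\partial(f\rho_\epsilon)=-\int f\rho\,\partial G$. So \eqref{diff} becomes
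\[
\int_M f\rho\,\partial G=-\cQ(Y,Z)+c\,(Y,f\Phi)+\big(U_0\Phi,\ (\partial f)\Phi+2fY\big).
\]
Since $\|fY\|\le\|f\|_{L^6}\|Y\|_{L^3}$, the last two terms are bounded by $C\Theta^{1/2}\|f\|_{H^1}$. For the first term we use the Cauchy--Schwarz inequality for $\cQ$, with \eqref{QYY} and \eqref{QZZ}. We obtain
\[
\Big|\int_M f\rho\,\partial G\Big|\le C\Theta^{3/4}\|f\|_{H^1}.
\]

Multiplication by $1/\rho\in H^2$ is bounded on both $H^1$ and $H^2$. Replacing $f$ by $f/\rho$, we conclude that $\|\nabla G\|_{H^{-1}}\le C\Theta^{3/4}$. The mean of $G$ is bounded, by \eqref{G} and Lemma \ref{Upper}. Expanding in a Fourier series, we get $\|G\|_{L^2}\le C\Theta^{3/4}$. By \eqref{G}, this means $\Theta\le C\Theta^{3/4}$. Since $\Theta$ is finite, $\Theta\le C$.
\end{proof}

\section{Taking the limit $\epsilon\to0$}\label{Limit}

We first record a regularity statement. It does not use maximality.

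\begin{proposition}\label{Regularity}
Let $v\in L^2(M)$, and suppose that $\rho$ is a finite convex combination of densities of normalized eigenfunctions of $H_v$. Then $v-V\in L^\infty(M)$. If $w=0$ and $\rho$ is smooth, then $v$ is smooth.
\end{proposition}

\begin{proof}
Here constants may depend on $v$ and on the eigenfunctions. In Lemma \ref{OneParticle} we now have $|u|=1$. Since $v$ is form bounded by $-\Delta$ with relative bound zero, we can take $c$ so large that $S\ge1-\frac12\sum_{j\ge2}\Delta_{x_j}$. Then \eqref{Hardy} gives $|W(x)\xi|\le C|S^{1/2}\xi|$, uniformly in $x$. Identity \eqref{tEq} reduces to
\begin{equation}\label{potential}
c-\beta=|\nabla u|^2+\langle u,(S+W)u\rangle .
\end{equation}
Put $g:=(|\nabla u|^2+|S^{1/2}u|^2)^{1/2}\ge1$. Then $g^2\le c-\beta\le Cg^2$, so $g\in L^4$. It is enough to show that $g$ is bounded.

Let $b:=\nabla\varphi/\varphi\in L^6$. By \eqref{uEq},
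\[
(-\Delta+S)u=(c-\beta)u+2b\cdot\nabla u-Wu ,
\]
and the right side has norm at most $C(g^2+|b|g)$. By the spectral theorem, $(-\Delta+S)^{-1}$ is convolution with the periodization of the operator-valued kernel $e^{-|x|\sqrt S}/(4\pi|x|)$. Since $S\ge1$, both the gradient of this kernel and its product with $S^{1/2}$ have norm at most $C|x|^{-2}e^{-|x|/2}$. Hence
\[
g(x)\le C\int_M\frac{(g^2+|b|g)(y)}{|x-y|^2}\,dy .
\]
Convolution with $|x|^{-2}$ on $M$ maps $L^2$ to $L^6$, $L^3$ to $L^{12}$, and $L^4$ to $L^\infty$. Starting from $g\in L^4$, we obtain in turn $g\in L^6$, $g\in L^{12}$ and $g\in L^\infty$.

Now let $w=0$ and let $\rho$ be smooth. Each eigenfunction of $H_v$ is a finite sum of products of eigenfunctions of $-\Delta+v$. So $u=\sum_i(f_i/\varphi)\xi_i$ is a finite sum, where the $f_i$ are eigenfunctions of $-\Delta+v$ and the $\xi_i$ are fixed vectors in the domain of $S$. Since $v$ is bounded, $f_i\in C^{1,\mu}$ for $0<\mu<1$. Then \eqref{potential} gives $v\in C^{0,\mu}$. In the same way, $v\in C^{j,\mu}$ implies $f_i\in C^{j+2,\mu}$, and hence $v\in C^{j+1,\mu}$.
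\end{proof}

\begin{proof}[Proof of Theorems \ref{MainTheorem} and \ref{Weights}]
We show that $\Lambda_a$ is attained, by induction on $\ell=\ell(a)$.

Suppose first that $\ell=1$, or that $\ell\ge2$ and $\Lambda_{a'}<\Lambda_a$. By Corollary \ref{Stable} and Proposition \ref{L2}, the potentials $v_\epsilon$ are bounded in $L^2$ as $\epsilon\to0$. Along a sequence they converge weakly to some $\bar v$. By Lemma \ref{usc} and Proposition \ref{RegEx},
\[
F_a(\bar v)\ge\lim_{\epsilon\to0}F_a(v_\epsilon)=\Lambda_a .
\]

By \eqref{shift}, the only other possibility is that $\ell\ge2$ and $\Lambda_{a'}=\Lambda_a$. By the induction hypothesis, $F_{a'}$ has a maximizer $\bar v$. Then $F_a(\bar v)\ge F_{a'}(\bar v)=\Lambda_a$, so $\bar v$ also maximizes $F_a$.

Now let $\bar v$ be any maximizer. Proposition \ref{EulerProp} with $\epsilon=0$ gives $\rho\in\mathcal D_a(\bar v)$, and Proposition \ref{Regularity} gives the regularity of $\bar v$. This proves Theorem \ref{Weights}. When $a$ is the $k^{th}$ coordinate vector, the statement $\rho\in\mathcal D_a(\bar v)$ is \eqref{rep}, and we obtain Theorem \ref{MainTheorem}.
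\end{proof}

Equality in \eqref{shift} does occur. If $q=2$ and $N$ is odd, spin symmetry makes every multiplicity even, so $\Lambda_1=\Lambda_2$.

\begin{proof}[Proof of Corollary \ref{KS}]
A represented density is in $H^2$, by Lemma \ref{OneParticle}. The converse is Theorem \ref{MainTheorem}. For the second assertion, apply Theorem \ref{MainTheorem} with $w=0$ to obtain $v_s$. Both $v_s-V$ and $v-V$ are bounded, by Proposition \ref{Regularity}.
\end{proof}

\section{Example: non-uniqueness}\label{Example}

Let $N=2$, $q=1$ and $\rho=(2\pi)^{-3}$. Take $w=\tau w_C$, where $w_C\ge0$ is the periodic Coulomb repulsion and $\tau\ge0$.

\begin{proof}[Proof of Theorem \ref{IntroExample}]
First let $\tau=0$. The lowest eigenvalues of $-\Delta$ on $M$ are $0,1,2$, with multiplicities $1,6,12$. So $H_0$ has the eigenvalue $1$ with multiplicity $6$, and the eigenvalue $2$ with multiplicity $12+\binom62=27$. That is,
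\[
\lambda_1(0)=\dots=\lambda_6(0)=1,\qquad \lambda_7(0)=\dots=\lambda_{33}(0)=2<\lambda_{34}(0).
\]
Let $h=\cos(2x^1)$, so that $\int h\rho=0$. The normalized Slater determinant $\psi$ of $\cos x^1$ and $\cos x^2$ lies in $E_{33}(0)$, and $2\int h\rho_\psi=\frac12$. Since $33$ is the largest index belonging to this eigenspace, Proposition \ref{OSD} gives
\[
\lambda_{33}(th)\ge2+\tfrac t2+o(t)\qquad\text{as }t\to0^+ .
\]
Fix $t>0$ with $\lambda_{33}(th)>2$. The eigenvalues depend continuously on $\tau$. Hence, for all small $\tau\ge0$,
\begin{equation}\label{strict}
\Lambda_{33}\ge F_{33}(th)>F_{33}(0)=\lambda_{33}(0)>\lambda_1(0).
\end{equation}

Each eigenspace of $H_0$ is invariant under simultaneous translation of the two particles. So the densities of an orthonormal basis of it average to $\rho$. Using such a basis of $E_1(0)$ in \eqref{minmax}, we find that $F_1(v)\le\lambda_1(0)$ for all $v$.

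Let $\bar v$ be a maximizer of $F_{33}$, given by Theorem \ref{MainTheorem}. It represents $\rho$ at level $33$. By \eqref{strict}, $F_{33}(\bar v)>F_1(\bar v)$, so $\lambda_{33}(\bar v)>\lambda_1(\bar v)$. Since $F_{33}$ is unchanged by adding a constant, \eqref{strict} also shows that $\bar v$ is not constant.

All translates of $\bar v$ have the same properties. The translations that fix $\bar v$ form a proper closed subgroup of the connected group $M$, so there are uncountably many distinct translates. They all have the same mean, so no two of them differ by a constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Corso} T. Carvalho Corso, \emph{A rigorous formulation of density functional theory for spinless fermions in one dimension}, preprint (2025).

\bibitem{CCR} J. T. Chayes, L. Chayes and M. B. Ruskai, \emph{Density functional approach to quantum lattice systems}, J. Stat. Phys. \textbf{38} (1985), 497--518.

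\bibitem{Garrigue} L. Garrigue, \emph{Building Kohn--Sham potentials for ground and excited states}, Arch. Ration. Mech. Anal. \textbf{245} (2022); arXiv:2101.01127.

\bibitem{GB} R. Gaudoin and K. Burke, \emph{Lack of Hohenberg--Kohn theorem for excited states}, Phys. Rev. Lett. \textbf{93} (2004), 173001.

\bibitem{Gorling} A. G\"orling, \emph{Density-functional theory beyond the Hohenberg--Kohn theorem}, Phys. Rev. A \textbf{59} (1999), 3359.

\bibitem{GNY} A. Grigor'yan, Y. Netrusov and S.-T. Yau, \emph{Eigenvalues of elliptic operators and geometric applications}, Surv. Differ. Geom. \textbf{9} (2004), 147--217.

\bibitem{GOK} E. K. U. Gross, L. N. Oliveira and W. Kohn, \emph{Density-functional theory for ensembles of fractionally occupied states. I}, Phys. Rev. A \textbf{37} (1988), 2809.

\bibitem{GP} M. J. Gursky and S. P\'erez-Ayala, \emph{Variational properties of the second eigenvalue of the conformal Laplacian}, J. Funct. Anal. \textbf{282} (2022).

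\bibitem{Harriman} J. E. Harriman, \emph{Orthonormal orbitals for the representation of an arbitrary density}, Phys. Rev. A \textbf{24} (1981), 680.

\bibitem{HO} M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, \emph{``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules}, Phys. Rev. A \textbf{16} (1977), 1782.

\bibitem{HK} P. Hohenberg and W. Kohn, \emph{Inhomogeneous electron gas}, Phys. Rev. \textbf{136} (1964), B864.

\bibitem{KS} M. Karpukhin and D. Stern, \emph{Existence of harmonic maps and eigenvalue optimization in higher dimensions}, Invent. Math. \textbf{236} (2024); arXiv:2207.13635.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Kokarev} G. Kokarev, \emph{Variational aspects of Laplace eigenvalues on Riemannian surfaces}, Adv. Math. \textbf{258} (2014), 191--239.

\bibitem{KETH} S. Kvaal, U. Ekstr\"om, A. M. Teale and T. Helgaker, \emph{Differentiable but exact formulation of density-functional theory}, J. Chem. Phys. \textbf{140} (2014), 18A518.

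\bibitem{LLO} A. B. Lauritsen, M. Lewin and J. Oldenburg, \emph{The inverse problem of time-dependent density functional theory on the torus}, arXiv:2609.08984.

\bibitem{Levy} M. Levy, \emph{Electron densities in search of Hamiltonians}, Phys. Rev. A \textbf{26} (1982), 1200.

\bibitem{LN} M. Levy and \'A. Nagy, \emph{Variational density-functional theory for an individual excited state}, Phys. Rev. Lett. \textbf{83} (1999), 4361.

\bibitem{LPS} M. Levy, J. P. Perdew and V. Sahni, \emph{Exact differential equation for the density and ionization energy of a many-particle system}, Phys. Rev. A \textbf{30} (1984), 2745.

\bibitem{Lieb} E. H. Lieb, \emph{Density functionals for Coulomb systems}, Int. J. Quantum Chem. \textbf{24} (1983), 243--277.

\bibitem{MW} N. D. Mermin and H. Wagner, \emph{Absence of ferromagnetism or antiferromagnetism in one- or two-dimensional isotropic Heisenberg models}, Phys. Rev. Lett. \textbf{17} (1966), 1133.

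\bibitem{OpenAI} OpenAI, \emph{A Coulomb ground-state density without Kohn--Sham ensemble representation}, preprint (2026), \url{github.com/openai/math}.

\bibitem{Petrides} R. Petrides, \emph{On the existence of metrics which maximize Laplace eigenvalues on surfaces}, Int. Math. Res. Not. (2018), 4261--4355.

\bibitem{Sutter} S. M. Sutter, M. Penz, M. Ruggenthaler, R. van Leeuwen and K. J. H. Giesbertz, \emph{Solution of the $v$-representability problem on a one-dimensional torus}, J. Phys. A \textbf{57} (2024); arXiv:2312.07225.

\bibitem{Vinokurov} D. Vinokurov, \emph{Maximizing higher eigenvalues in dimensions three and above}, arXiv:2506.09328.

\bibitem{WLPS} C.-C. Wang, J. Liebert, M. Penz and C. Schilling, \emph{Unified framework for functional theories of quantum systems}, arXiv:2606.06676.

\end{thebibliography}

\end{document}
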